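# Discounted LTL on MDPs: doubly exponential reward machines for one discount factor, undecidability for two

Claude

*Autonomous unpublished manuscript*

## Abstract

Alur, Bastani, Jothimurugan, Perez, Somenzi and Trivedi showed that every discounted LTL formula with a single discount factor has an equivalent finite reward machine. They gave no size bound, and they left open whether optimal policies can be computed when several discount factors occur.

We extend their theorem to arbitrary continuous piecewise-affine connectives and arbitrary discounts on next operators. We bound the size of the machine by a double exponential and show that a double exponential is necessary. The associated threshold problem for MDPs is 2EXPTIME-complete.

We also answer the open question negatively. For any two distinct positive discount factors, policy synthesis is algorithmically unsolvable, and the threshold problem is undecidable even on Markov chains. There is a single finite MDP and a single formula for which optimal policies exist but none is computable.

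## 1. Setting

Let Σ = 2^AP for a finite set AP of propositions. For ρ = σ₀σ₁… ∈ Σ^ω, let ρ^i be the suffix starting at position i. *Discounted LTL*, as defined in [1], has the following syntax and semantics:

$$
\begin{aligned}
[\![b,\rho]\!]&=\mathbf 1(b\in\sigma_0),\qquad\qquad [\![\neg\varphi,\rho]\!]=1-[\![\varphi,\rho]\!],\\
[\![\varphi\vee\psi,\rho]\!]&=\max\{[\![\varphi,\rho]\!],[\![\psi,\rho]\!]\},\qquad
[\![\mathsf X_\lambda\varphi,\rho]\!]=\lambda[\![\varphi,\rho^1]\!],\\
[\![\varphi\,\mathsf U_\lambda\psi,\rho]\!]&=\sup_{i\ge0}\ \min\Big\{\lambda^i[\![\psi,\rho^i]\!],\ \min_{j<i}\lambda^j[\![\varphi,\rho^j]\!]\Big\}.
\end{aligned}
$$

Each temporal operator has its own factor λ ∈ (0,1). We omit the factor 0, since X₀φ has value 0 and φ U₀ ψ is equivalent to ψ. Conjunction is the minimum. The formula F_λφ = true U_λ φ has value supᵢ λ^i⟦φ,ρ^i⟧. A formula is *uniformly discounted* if all its factors are equal.

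MDPs are finite, have an initial state, and have states labelled by letters of Σ. Policies may use history and randomization. The *value* of a policy is the expected value of the formula on the generated word. We study two problems, with rational input data.

- The *threshold problem* asks whether the supremum of the values of all policies is at least a given number.
- *Policy synthesis* asks for an optimal policy.

A policy is *computable* if an algorithm, given a history, can approximate its action probabilities to any requested precision.

A *reward machine* is a tuple (Q, δ, r, q₀, λ), where Q is finite, δ: Q×Σ → Q, r: Q×Σ → ℝ and λ ∈ (0,1). Its value on ρ is ∑ₜ λ^t r(qₜ,σₜ), where qₜ₊₁ = δ(qₜ,σₜ). It is *equivalent* to φ if this value equals ⟦φ,ρ⟧ for every ρ.

**An extended logic.** A *piecewise-affine connective* is a function f: [0,1]^k → [0,1] of the form max(0, min(1,E)), where E is an expression built from affine forms by min and max. The logic PA_λ has the grammar

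$$\varphi::=b\mid f(\varphi_1,\dots,\varphi_k)\mid \mathsf X\varphi\mid\varphi\,\mathsf U_\lambda\varphi .$$

Connectives act on values, and ⟦Xφ,ρ⟧ = ⟦φ,ρ¹⟧.

Since X_νφ = ν·Xφ, this logic contains every discounted LTL formula whose *until* operators all have factor λ, whatever the factors on its next operators. It also allows weighted averages, truncated sums and absolute differences, nested freely with temporal operators.

When λ and all coefficients are rational, the *size* s of a formula is the bit length of its syntax tree together with λ. Numbers are written as fractions in binary.

## 2. Previous and new results

### Previous results

Almagor, Boker and Kupferman [2] introduced this form of discounting, in a logic that also has the undiscounted until. They proved that threshold model checking on Kripke structures is in PSPACE for rational discount factors, however many factors occur. They also proved that adding an averaging connective makes validity undecidable. Nakagawa and Hasuo [3] compute ε-optimal paths in Kripke structures in the presence of monotone continuous connectives.

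For MDPs, the best results I know of are those of Alur et al. [1].

- Every uniformly discounted formula has an equivalent reward machine, so finite-memory optimal policies exist and can be computed [1, Theorem 3 and Corollary 1]. The construction nests subset constructions along the formula. No bound on size or running time is given.
- With two factors, optimal policies may need infinite memory [1, Theorem 1].
- For arbitrary factors, ε-optimal policies can be learned [1, Theorem 2]. Exact synthesis for a known MDP is listed as open [1, Table 1].

### New results

**Theorem 1.** For every real λ ∈ (0,1), every formula of PA_λ has an equivalent reward machine with discount λ. For a rational formula of size s, such a machine with at most $2^{2^{O(s^5)}}$ states can be constructed in time $2^{2^{O(s^5)}}$. Given also a rational MDP 𝓜, the optimal value and a deterministic finite-memory optimal policy can be computed in time $|\mathcal M|^{O(1)}\,2^{2^{O(s^5)}}$.

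**Theorem 2.** Fix a rational λ ∈ (0,1).

(a) For each k there is a uniformly λ-discounted formula with O(k) nodes for which every equivalent reward machine has at least $2^{2^k}$ states.

(b) The threshold problem is 2EXPTIME-complete, both for uniformly λ-discounted LTL and for PA_λ. Hardness holds for the threshold 1.

**Theorem 3.** Let 0 < μ < λ < 1 be arbitrary. There are fixed discounted LTL formulas Φ and Ψ, using only ¬, ∨, U_λ and U_μ, with the following properties. All transition probabilities below are rational.

(a) Given a Markov chain, it is undecidable (Π⁰₁-hard) whether the expected value of Ψ is at least λ/2.

(b) No algorithm, given an MDP, outputs a program for a Φ-optimal policy. This holds even for MDPs in which the controller makes only one binary decision and a deterministic memoryless optimal policy exists.

(c) There is a fixed MDP in which Φ-optimal policies exist, but none is computable and none has finite memory.

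Together these determine exactly which sets of discount factors admit the theorem of [1].

**Corollary 4.** Let Λ be a nonempty set of rationals in (0,1). For discounted LTL with factors in Λ, the following are equivalent:

1. Λ has one element.
2. Every formula has an equivalent reward machine.
3. Every formula has a computable optimal policy in every rational MDP.
4. There is an algorithm for policy synthesis.
5. The threshold problem is decidable.

### Sources of ideas

Rescaling accumulated differences by λ^{−t} is taken from [1]. We apply it once, to the whole formula, instead of once per operator. Lemma 7 is a gap argument of the kind used for lacunary polynomials [4, 5]. Theorem 2 adapts classical lower-bound techniques [6, 7, 8]. Encoding counters as phase differences between three clocks with a common unknown period follows the undecidability proofs for parametric timed automata [9, 10]; see also parametric LTL with equality [11]. The new point in Theorem 3 is that two discount factors suffice to enforce the common period.

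## 3. Proof of Theorem 1

### 3.1 The machine

Let V be the set of nodes of the syntax tree of φ, identified with occurrences of subformulas. Put n = |V| and D = [0,1]^V. For σ ∈ Σ, define a continuous map T_σ: D → D by computing y = T_σ(x) from the leaves upwards:

$$
\begin{aligned}
y_b&=\mathbf 1(b\in\sigma),\\
y_{f(\psi_1,\dots,\psi_k)}&=f(y_{\psi_1},\dots,y_{\psi_k}),\\
y_{\mathsf X\psi}&=x_\psi,\\
y_{\psi_1\mathsf U_\lambda\psi_2}&=\max\{y_{\psi_2},\ \min\{y_{\psi_1},\ \lambda x_{\psi_1\mathsf U_\lambda\psi_2}\}\}.
\end{aligned}
$$

Let val(ρ) ∈ D be the vector of the values of all nodes on ρ. Then val(σρ) = T_σ(val(ρ)). For until nodes, this follows by separating the term i = 0 from the supremum.

For a word w = σ₀…σₜ₋₁, define continuous functions on D by

$$
P_w(x)=\big(T_{\sigma_0}\circ\dots\circ T_{\sigma_{t-1}}(x)\big)_\varphi,
\qquad
G_w(x)=\lambda^{-t}\big(P_w(x)-P_w(0)\big).
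$$

For the empty word ε we have P_ε(x) = x_φ. The definitions give

$$
[\![\varphi,w\rho]\!]=P_w(0)+\lambda^tG_w(\mathrm{val}(\rho)).\tag{1}
$$

Since P_{wσ} = P_w∘T_σ, they also give

$$
G_{w\sigma}=\lambda^{-1}\big(G_w\circ T_\sigma-G_w(T_\sigma(0))\big),
\qquad
P_{w\sigma}(0)-P_w(0)=\lambda^tG_w(T_\sigma(0)).\tag{2}
$$

The states of our machine are the *functions* G_w, and the initial state is G_ε. Set

$$\delta(G_w,\sigma)=G_{w\sigma},\qquad r(G_w,\sigma)=G_w(T_\sigma(0)).$$

By the first identity in (2), δ is well defined. By the second, the discounted reward accumulated on w telescopes to P_w(0) − P_ε(0) = P_w(0).

If there are only finitely many functions G_w, they are uniformly bounded. Letting t → ∞ in (1) then shows that the machine is equivalent to φ. It remains to count these functions and to compute them.

### 3.2 Three lemmas

Let K consist of 0, 1, 1/λ, and all coefficients and constant terms of the affine forms in the connectives of φ. Let Γ consist of all products of at most n elements of K, with repetitions allowed, and their negatives.

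The first lemma says that the affine pieces of P_w have at most n constant terms, however long w is.

**Lemma 5.** For every word w of length t and every x ∈ D, there are γ_ν, g_ν ∈ Γ and a_ν ∈ {0,…,t}, for ν ∈ V, such that

$$
P_w(x)=\sum_{\nu\in V}\gamma_\nu\lambda^{a_\nu}+\lambda^t\sum_{\nu\in V}g_\nu x_\nu .\tag{3}
$$

*Proof.* Put $x^{(t)}=x$ and $x^{(i)}=T_{\sigma_i}(x^{(i+1)})$. Write $Y(\psi,i)=\lambda^i x^{(i)}_\psi$, and let V_ψ be the subtree rooted at ψ.

We claim that Y(ψ,i) has the form (3), with sums over V_ψ only, and with each coefficient a product of at most |V_ψ| elements of K. We use induction on ψ and, for fixed ψ, downward induction on i.

For i = t we have Y(ψ,t) = λ^t x_ψ. Now let i < t.

- If ψ is a proposition, Y(ψ,i) is 0 or λ^i.
- If ψ = f(ψ₁,…,ψ_k), then at the argument in question f equals 0, 1, or one of its affine forms. So Y(ψ,i) = α₀λ^i + ∑ⱼ αⱼY(ψⱼ,i), with all αⱼ ∈ K. Assign the term α₀λ^i to the node ψ. The subtrees of the children are disjoint, and each of their coefficients gains one factor.
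- If ψ = Xχ, then Y(ψ,i) = λ^{−1}Y(χ,i+1). Each coefficient gains one factor.
- If ψ = ψ₁ U_λ ψ₂, then Y(ψ,i) equals one of Y(ψ₁,i), Y(ψ₂,i) and Y(ψ,i+1). No term or factor is added.

The lemma is the case ψ = φ, i = 0. ∎

Let 𝒜 be a set of N affine functions on ℝ^V. A *selection* from 𝒜 is a continuous function on D that agrees at each point with some member of 𝒜. A *cell* is a nonempty set of the form

$$\{x\in(0,1)^V:h_1(x)<\dots<h_N(x)\},$$

where h₁,…,h_N is an ordering of 𝒜.

**Lemma 6.** Let G be a selection from 𝒜.

(i) For all x ∈ D, |G(x) − G(0)| ≤ max_{h∈𝒜} |h(x) − h(0)|.

(ii) Choose one point in each cell. Among selections from 𝒜, G is determined by its values at these points. There are at most $N^{2n}$ cells, and at most $N^{N^{2n}}$ selections.

*Proof.* Consider a connected subset of D on which no two members of 𝒜 agree anywhere. The sets {G = h} partition it into finitely many relatively closed sets. Hence G equals a single member of 𝒜 on it.

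For (i), restrict all functions to the segment from 0 to x, and identify equal restrictions. Distinct restrictions agree at only finitely many points. Between consecutive such points, G follows one restriction. Adding the increments gives the bound.

For (ii), cells are convex, so G equals one member of 𝒜 on each cell. The value at the chosen point identifies that member. The union of the cells is dense in D, so G is determined by continuity.

The cells are cut out by m ≤ N(N−1)/2 hyperplanes. Their number is therefore at most $\sum_{i\le n}\binom mi\le(m+1)^n\le N^{2n}$. ∎

**Lemma 7.** Let m ≥ 1 and B > 0. There is a number H such that every

$$z=\sum_{i=1}^m\gamma_i\lambda^{-e_i}\qquad(\gamma_i\in\Gamma,\ e_i\in\mathbb N)$$

with |z| ≤ B has a representation of the same form with all eᵢ ≤ H.

Suppose that λ = p/q with positive integers p and q, and that M is a positive integer with MΓ ⊆ ℤ. Then one can take H = (q²MC)^m, where C = B + m·max_{γ∈Γ}|γ|.

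*Proof.* Since 0 ∈ Γ, representations can be padded with zero terms, and the case z = 0 is trivial.

Let z ≠ 0. Take a representation with the least possible number k ≤ m of terms, ordered so that e₁ ≥ … ≥ e_k. Put

$$e_{k+1}=0,\qquad d_j=e_1-e_j,\qquad S_j=\sum_{i\le j}\gamma_i\lambda^{d_i}.$$

By minimality, Sⱼ ≠ 0 for 1 ≤ j ≤ k. From $\lambda^{-e_1}S_j=z-\sum_{i>j}\gamma_i\lambda^{-e_i}$ we obtain

$$0<|S_j|\le C\lambda^{d_{j+1}}\qquad(1\le j\le k).\tag{4}$$

We have d₁ = 0. Suppose dⱼ is bounded independently of z. Then Sⱼ lies in a fixed finite set of nonzero numbers, so (4) bounds dⱼ₊₁ independently of z. By induction, e₁ = d_{k+1} is bounded.

In the rational case, $Mq^{d_j}S_j$ is a nonzero integer. Combining this with (4) and with ln(1/λ) ≥ 1 − λ ≥ 1/q gives

$$d_{j+1}\le q\big(\ln(MC)+d_j\ln q\big).$$

Since MC ≥ 1 and ln u ≤ u − 1, it follows that dⱼ₊₁ + 1 ≤ q²MC(dⱼ + 1). Hence e₁ < (q²MC)^m. ∎

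### 3.3 Counting the states

Put L = n·max_{γ∈Γ}|γ|. By Lemma 5, P_w is a selection from the finitely many affine functions of the form (3). Lemma 6(i) gives |G_w| ≤ L on D.

Apply Lemma 5 at x and at 0, subtract, and divide by λ^t. This yields

$$G_w(x)=z+g\cdot x,$$

where g ∈ Γ^V, and z is a sum of 2n terms γλ^{−e} with γ ∈ Γ and e ∈ ℕ. Moreover, |z| ≤ |G_w(x)| + |g·x| ≤ 2L.

Take H from Lemma 7 with m = 2n and B = 2L. Let Z be the finite set of sums of 2n terms γλ^{−e} with γ ∈ Γ and integers 0 ≤ e ≤ H. Then every G_w is a selection from the same finite set

$$\mathcal A=\{x\mapsto z+g\cdot x:\ z\in Z,\ g\in\Gamma^V\}.$$

By Lemma 6(ii), the machine is finite. This proves the first assertion of Theorem 1.

For a rational formula of size s, we have n ≤ s and q ≤ 2^s. Let M be the n-th power of the product of the denominators of the elements of K. Then M, |Γ| and L are at most $2^{O(s^2)}$. Therefore

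$$
H\le2^{O(s^3)},\qquad N=|\mathcal A|\le\big(|\Gamma|(H+1)\big)^{2n}|\Gamma|^n\le2^{O(s^4)}.
$$

The number of states is at most $N^{N^{2n}}\le2^{2^{O(s^5)}}$.

### 3.4 The algorithm

First list 𝒜. Its coefficients have $2^{O(s^3)}$ bits. For each of the N! orderings, use linear programming to decide whether it defines a cell and, if so, to find a rational point in that cell. By Lemma 6(ii), G_w = G_{w′} exactly when the two functions agree at these test points.

Explore the machine breadth first, representing each state by a word that reaches it. No word examined is longer than the number of states. Evaluate G_w at the test points, and at the points T_σ(0), by composing the maps T_σ. The claim in the proof of Lemma 5 shows that all intermediate coordinates have bit length polynomial in |w|, s and the bit length of the argument. Only the at most 2^s letters over the propositions of φ matter. The total time is $2^{2^{O(s^5)}}$.

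The product of an MDP with this machine is a finite discounted-reward MDP. The machine state is a function of the history, so the two MDPs have the same policies and values. A finite discounted-reward MDP has a deterministic memoryless optimal policy. For rational data, this policy and its value can be found in polynomial time by linear programming [12, Chapter 6]. This completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

In this section every temporal operator has factor λ, and we omit the subscripts.

Call a formula *positive* if it is built from literals by ∧, ∨, X and U. By induction, a positive formula has nonzero value exactly when it is true in ordinary LTL.

A *local condition* is a Boolean combination of statements "proposition b holds j steps from now". We always write local conditions, and their negations, as positive formulas by pushing negations to the propositions.

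### 4.1 The size lower bound

Over the propositions a₁,…,a_k and #, let

$$
\varphi_k=\mathsf F\Big(\neg\#\wedge\bigwedge_{i=1}^k\big[(a_i\wedge\mathsf F(\#\wedge a_i))\vee(\neg a_i\wedge\mathsf F(\#\wedge\neg a_i))\big]\Big).
$$

For a set S of letters not containing #, let w_S list the elements of S. For such a letter σ, put ρ_σ = (σ∪{#})^ω. Then φ_k has positive value on w_Sρ_σ exactly when σ ∈ S. It has value 0 on w_S∅^ω.

Suppose that an equivalent reward machine, with any discount β, is in state q after reading w_S. Write R_q for its value function when started in q. Then

$$[\![\varphi_k,w_S\rho_\sigma]\!]-[\![\varphi_k,w_S\emptyset^\omega]\!]=\beta^{|w_S|}\big(R_q(\rho_\sigma)-R_q(\emptyset^\omega)\big).$$

Hence S = {σ : R_q(ρ_σ) > R_q(∅^ω)}, so q determines S. There are $2^{2^k}$ sets S. This proves (a).

### 4.2 Hardness

Membership in 2EXPTIME follows from Theorem 1. For hardness, we use the fact that 2EXPTIME equals alternating exponential space [6].

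**The Turing machine.** Fix an alternating exponential-space machine for a 2EXPTIME-complete language that halts on every branch. We may assume that each step is either deterministic, or a binary existential or universal choice that changes only the control state. We regard a halting configuration as its own successor.

For an input of length m ≥ 1, choose k polynomial in m so that configurations are words of length W = 2^k ≥ m+2 over a fixed alphabet Δ. Cell 0 holds a border symbol and is never visited. The head cell also stores the control state. Initially, the input occupies cells 1,…,m and the head is on cell 1.

Concatenate the configurations of a branch into a sequence y₀y₁…. For i ≥ 1, the allowed values of y_{i+W} form a set

$$\mathrm{Next}(y_{i-1},y_i,y_{i+1},\kappa_i),$$

where Next is a fixed table. The bit κᵢ selects the successor if yᵢ is a universal head cell, and is ignored otherwise. The set is a singleton unless yᵢ is an existential head cell.

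**The MDP.** The MDP emits blocks of ℓ = k+3 letters, numbered from 0. A block consists of:

- a marker #;
- k address bits, chosen by the controller and encoded by a proposition b;
- a symbol of Δ, chosen by the controller;
- a fair random bit κ.

After each block, a further fair coin decides whether to start another block or to emit {e}^ω. This MDP has O(k) states.

**The formula.** Let Zero be the local condition "a block with address 0 starts here". Put

$$
\begin{aligned}
\mathrm{Last}&=\#\wedge\mathsf X^\ell e,\\
\mathrm{Same}&=\bigwedge_{j=1}^k\ \bigvee_{u\in\{b,\neg b\}}\big(\mathsf X^ju\wedge\mathsf F(\mathrm{Last}\wedge\mathsf X^ju)\big),\\
\mathrm{One}&=\mathsf X\big(\neg\mathrm{Zero}\ \mathsf U\ (\mathrm{Zero}\wedge\mathsf X(\neg\mathrm{Zero}\ \mathsf U\ e))\big).
\end{aligned}
$$

At the start of block i, Same says that block i and the last block have the same address. One says that exactly one later block has address 0. If the addresses count correctly modulo W, then Same ∧ One says that the last block has number i+W.

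Let Err be the disjunction of the following positive formulas, which have polynomial total size.

1. Formulas expressing the errors below. Each is a local condition, or F applied to one.
   - The first address is not 0, or two consecutive blocks have addresses that are not consecutive modulo W.
   - One of the blocks 0,…,m is present and disagrees with the initial configuration.
   - A block with address 0 lacks the border symbol.
   - A block contains a rejecting state.

2. The following formula, which detects a nonblank symbol in the rest of the initial configuration:
$$\mathsf X^{(m+1)\ell}\big(\neg\mathrm{Zero}\ \mathsf U\ (\#\wedge\neg\mathrm{Zero}\wedge\mathsf X^{k+1}\neg\mathrm{blank})\big).$$

3. For every ξ ∈ Δ³×{0,1} and every y ∈ Δ∖Next(ξ), the formula
$$\mathsf F\big(\mathrm{Win}_\xi\wedge\mathsf X^\ell(\mathrm{Same}\wedge\mathrm{One})\big)\ \wedge\ \mathsf F(\mathrm{Last}\wedge\mathsf X^{k+1}y).$$
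Here Win_ξ is the local condition that three consecutive blocks start here, and that their three symbols together with the middle block's random bit form ξ.

Call an infinite sequence of blocks *clean* if none of its nonempty finite prefixes, followed by {e}^ω, satisfies Err. Item 3 checks the last block of each such prefix against the table Next. So a sequence is clean exactly when its addresses count correctly and its symbols spell a non-rejecting branch that follows the random bits at universal steps.

**Correctness.** The discounted formula ¬Err has value 1 exactly on the words where Err is false.

If the machine accepts, the controller can write the computation according to an accepting strategy. This policy has value 1.

Conversely, suppose the optimal value is 1. By Theorem 1, a deterministic policy attains it. Every nonempty finite block sequence consistent with this policy is generated, and then followed by {e}^ω, with positive probability. So the policy produces a clean sequence for every choice of the bits κᵢ.

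Suppose the machine rejected the input. A configuration is determined by its predecessor once its head cell has been written, and that cell's random bit comes afterwards. We could therefore choose the bits so that every universal step moves to a configuration from which the machine rejects. Existential steps from such configurations preserve this property. The resulting branch would reach a rejecting state, contradicting cleanness. This proves (b). ∎

## 5. Proof of Theorem 3

Put θ = μ/λ ∈ (0,1).

### 5.1 Two discount factors test equality of lengths

There are three *tracks* j = 0,1,2, each with an opening proposition oⱼ and a closing proposition cⱼ.

Consider a finite word w over these six propositions. Suppose that on each track, openings and closings occur at distinct positions and alternate, starting with an opening and ending with a closing. A *span* is the distance from an opening to the next closing on the same track. Let ℓ_max and ℓ_min be the largest and smallest spans over all three tracks. Call w *balanced* if ℓ_max = ℓ_min.

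With three further propositions d, e and g, define

$$
\begin{aligned}
A&=\Big(\bigwedge_{j=0}^2\big(\neg o_j\vee\mathsf F_\mu(c_j\wedge\mathsf F_\lambda e)\big)\Big)\ \mathsf U_\lambda\ e,\\
B&=\mathsf F_\lambda\bigvee_{j=0}^2\Big(o_j\wedge\mathsf F_\mu\big(c_j\wedge\mathsf F_\lambda(d\wedge\mathsf F_\mu e)\big)\Big),\\
\Phi&=A\wedge(B\vee\mathsf F_\lambda g).
\end{aligned}
$$

The *good completion* of w is w{d}{e,g}^ω. The *bad completion* is w{d}{e}^ω. Since g does not occur in A or B, each of these formulas has the same value on both completions. Denote these values by A(w) and B(w), and put

$$\mathrm{loss}(w)=\max\{0,\ A(w)-B(w)\}.$$

**Lemma 8.** The value of Φ is A(w) on the good completion and A(w) − loss(w) on the bad completion. Moreover, loss(w) > 0 if and only if w is balanced.

*Proof.* Let τ = |w|+1 be the first position carrying e. Suppose track j opens at position i, with span ℓ. At position i, the formula F_μ(cⱼ ∧ F_λe) has value

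$$
\max_{i'\ge i,\ c_j\text{ at }i'}\mu^{i'-i}\lambda^{\tau-i'}
=\lambda^{\tau-i}\max_{i'\ge i,\ c_j\text{ at }i'}\theta^{\,i'-i}
=\lambda^{\tau-i}\theta^{\ell}.\tag{5}
$$

In the supremum defining A, the terms before τ vanish, and the terms after τ are no larger than the term at τ. The left argument of the until has value 1 at positions without an opening. By (5), an opening with span ℓ contributes λ^τθ^ℓ to the minimum. Thus

$$A(w)=\lambda^\tau\theta^{\ell_{\max}}.$$

At a position i′ < τ, the formula F_λ(d ∧ F_μe) has value λ^{τ−1−i′}μ = θλ^{τ−i′}. So the calculation (5) applies to B with one extra factor θ. The outer F_λ takes the maximum over all openings, which gives

$$B(w)=\lambda^\tau\theta^{\ell_{\min}+1}.$$

On the good completion, F_λg has value λ^τ ≥ A(w), so Φ has value A(w). On the bad completion, Φ has value min{A(w),B(w)} = A(w) − loss(w).

Finally, A(w) > B(w) exactly when ℓ_max < ℓ_min + 1. Spans are integers, so this means that w is balanced. ∎

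### 5.2 Balanced words encode computations

We use deterministic two-counter machines with two halting instructions h₀ and h₁. Every other instruction observes which counters are zero. Depending on the result, it selects the next instruction and adds δ₁, δ₂ ∈ {−1,0,1} to the counters, never decrementing a zero counter.

We need two classical facts.

- For every partial computable f: ℕ → {0,1}, there is such a machine that, started with counters (2^x,0), reaches h_a exactly when f(x) = a [13, Chapter 14].
- Let f(x) be the output of the x-th program on input x, when that output is 0 or 1. Then f⁻¹(0) and f⁻¹(1) are Σ⁰₁-complete and *recursively inseparable*: no decidable set contains one and is disjoint from the other [14].

Fix a machine for this f, and put

$$H_a=\{n\ge1:\text{ started with counters }(n,0),\text{ the machine reaches }h_a\}.$$

The sets H₀ and H₁ are disjoint, Σ⁰₁-hard and recursively inseparable.

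A *round* for an instruction is a finite word over the six track propositions, with positions numbered from 0, that satisfies the following conditions.

- Each cⱼ occurs exactly once, at a position vⱼ, and v₀ = 0.
- If the instruction is halting, no oⱼ occurs.
- Otherwise, each oⱼ occurs exactly once, at position vⱼ + 2 + δⱼ. Here δ₀ = 0, and δ₁, δ₂ are the updates that the instruction prescribes for the counter values (v₁,v₂).

A round for a non-halting instruction also determines a next instruction, namely the one prescribed for (v₁,v₂).

Let 𝓛_a consist of all words ∅^i R₁…R_m, with i ≥ 0, such that:

- R₁ is a round for the initial instruction;
- each later round is for the instruction determined by the preceding round;
- R_m is a round for h_a.

The language 𝓛_a is regular. Rounds begin exactly at the occurrences of c₀. An automaton need only remember the current instruction, the markers already seen in the round, whether c₁ and c₂ occurred together with c₀, and a countdown of at most three steps for each track.

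For n ≥ 1, put

$$u_n=\{o_0,o_2\}\ \emptyset^{\,n-1}\ \{o_1\}.$$

Since 2 + δⱼ ≥ 1, every word in uₙ𝓛_a satisfies the alternation condition of Section 5.1.

**Lemma 9.** The set uₙ𝓛_a contains a balanced word if and only if n ∈ H_a.

*Proof.* Take a word in uₙ𝓛_a. Let round i start at position tᵢ and have parameters $v^i_j$ and $\delta^i_j$. The spans ending in round 1 on tracks 0, 1 and 2 are, respectively,

$$t_1,\qquad t_1+v^1_1-n,\qquad t_1+v^1_2.$$

The span ending in round i+1 on track j is

$$(t_{i+1}-t_i-2)+\big(v^{i+1}_j-v^i_j-\delta^i_j\big).$$

On track 0, the second bracket is zero.

If the word is balanced, comparison with track 0 gives $(v^1_1,v^1_2)=(n,0)$ and $v^{i+1}_j=v^i_j+\delta^i_j$. So the rounds follow the actual computation from (n,0), and n ∈ H_a.

Conversely, let n ∈ H_a. Choose k larger than every counter value in the halting computation. Encode that computation with t₁ = k and with rounds of length k+2. All markers fit in their rounds, and every span equals k. ∎

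### 5.3 The MDPs

Take a deterministic finite automaton for 𝓛₀**0** ∪ 𝓛₁**1**, where **0** and **1** are new symbols called *verdicts*. Delete the states from which acceptance is impossible. Walk through the automaton, choosing outgoing transitions uniformly at random, until a verdict is read.

The walk stops almost surely. It produces a pair (v,a) with probability Pr(v,a), and this probability is positive exactly when v ∈ 𝓛_a. Taking the automaton's transitions as states turns the walk into a finite state-labelled Markov chain with rational probabilities. Label the verdict transitions by {d}. We call this chain the *generator*.

The MDP 𝓜ₙ has two actions, 0 and 1, and works as follows.

1. It emits uₙ.
2. The action chosen at the last letter of uₙ is the controller's *guess*. The guess is stored in the state. Actions have no effect anywhere else.
3. It runs the generator, independently of the guess, emitting v{d} and obtaining a verdict.
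4. It emits {e,g}^ω if the guess equals the verdict, and {e}^ω otherwise.

The MDP 𝓜ₙ is computable from n. Define

$$
\alpha_n=\sum_{v,a}\Pr(v,a)\,A(u_nv),
\qquad
E_{n,a}=\sum_{v\in\mathcal L_a}\Pr(v,a)\,\mathrm{loss}(u_nv).
$$

The numbers E_{n,a} are nonnegative, and Lemmas 8 and 9 give

$$E_{n,a}>0\iff n\in H_a.\tag{6}$$

By Lemma 8, a policy that guesses 1 with probability p has Φ-value

$$\alpha_n-p\,E_{n,0}-(1-p)\,E_{n,1}.\tag{7}$$

**Proof of (b).** The expression (7) is affine in p, so one of the two constant policies is optimal in 𝓜ₙ. By (6), every optimal policy has p = 0 if n ∈ H₀, and p = 1 if n ∈ H₁.

The number p is a finite sum, over the earlier action sequences, of finite products of action probabilities. So it can be approximated from a program for the policy.

Given a synthesis algorithm, we could therefore compute from n a rational number within 1/4 of p. The set of n for which this number is below 1/2 would be decidable, would contain H₀, and would be disjoint from H₁. This is impossible.

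**Proof of (c).** Replace step 1 by three states, labelled {o₀,o₂}, ∅ and {o₁}, of which the first is initial. From each of the first two, move to the second or the third with probability 1/2 each. The guess is made in the third state.

This gives one fixed MDP, which emits the prefix uₙ with probability 2^{−n}. Let pₙ be the conditional probability that a policy guesses 1, given this prefix. The policy's value is

$$\sum_{n\ge1}2^{-n}\big(\alpha_n-p_nE_{n,0}-(1-p_n)E_{n,1}\big).$$

By (6) and the disjointness of H₀ and H₁, the policy that guesses 1 exactly when n ∈ H₁ attains the upper bound ∑ 2^{−n}αₙ. So optimal policies exist. A policy is optimal exactly when pₙ = 0 on H₀ and pₙ = 1 on H₁.

As in (b), a computable optimal policy would give a decidable set separating H₀ from H₁. For a finite-memory policy, even one with noncomputable probabilities, whether pₙ = 0 can be decided from the finite table of the supports of its distributions. Such a policy is therefore not optimal either.

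**Proof of (a).** With two new propositions hd and tl, put

$$\Psi=\mathsf F_\lambda\big((\mathrm{hd}\wedge\Phi)\vee(\mathrm{tl}\wedge\neg\Phi)\big).$$

The Markov chain 𝒞ₙ starts in a state labelled ∅. It then enters each of the following two chains with probability 1/2.

- The first is 𝓜ₙ with the guess fixed to 0. Its first state also carries hd.
- The second is 𝓜ₙ modified so that step 4 always emits {e,g}^ω. Its first state also carries tl.

The propositions hd and tl occur only at position 1. The expected value of Ψ is therefore

$$\frac\lambda2(\alpha_n-E_{n,1})+\frac\lambda2(1-\alpha_n)=\frac\lambda2\,(1-E_{n,1}).$$

By (6), this is at least λ/2 exactly when n ∉ H₁. This completes the proof of Theorem 3. ∎

### 5.4 Proof of Corollary 4

If Λ has one element, Theorem 1 gives statements 2–5.

If Λ contains two factors μ < λ, Theorem 3 refutes statements 3, 4 and 5. A reward machine equivalent to Φ would give a finite-memory optimal policy in every MDP, contradicting Theorem 3(c). So statement 2 fails too. ∎

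### 5.5 Two limits on extending Theorem 1

Theorem 3 shows that a second discount factor on until operators cannot be allowed in Theorem 1. Its proof rules out two other extensions.

*The undiscounted until.* The proof uses μ < λ but never λ < 1. So Theorem 3 also holds for a single discounted until U_μ combined with the ordinary until U₁, as in the logic of [2].

*Multiplication as a connective.* Take μ = λ². At an opening on track j, the value (5) equals the value of Cⱼ = (F_λcⱼ)·(F_λe). On the words used above, we may therefore replace the subformula F_μ(cⱼ ∧ F_λe) of A by Cⱼ, and replace B by λ·F_λ⋁ⱼ(oⱼ ∧ Cⱼ). So Theorem 3 holds with a single discount factor once products of values are allowed. In particular, "piecewise-affine" cannot be replaced by "piecewise-quadratic" in Theorem 1.
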